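\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{exl}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sm}{\setminus}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}

\title[Stabilization distance via the fundamental group]{Stabilization distance between slice discs via the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
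\keywords{slice discs, stabilization distance, normal generation}

\begin{document}

\begin{abstract}
Miller and Powell proved that two slice discs for a knot can be arbitrarily far apart in generalized stabilization distance while determining the same kernel in the Alexander module. We give a short proof, using van Kampen's theorem, one Seifert matrix, and two systems of linear equations. For each $m$ our discs have distance exactly $m$, their groups have the same metabelian quotient, and they come from surgery along the same link on the same Seifert surface.
\end{abstract}

\maketitle

\section{Introduction}

Two slice discs for a knot $K\subset S^3$ become isotopic rel.\ boundary once enough tubes have been attached to each \cite{BS}. Miller and Powell \cite{MP} studied the least number $d_1$ of tubes required. They also introduced the \emph{generalized stabilization distance} $d_2\le d_1$, for which local knotting is free of charge. They showed that $d_2$ takes every nonnegative integer value, by comparing the submodules of the Alexander module of $K$ killed by the two discs \cite[Theorem~B]{MP}. Their deepest result is that $d_2$ can be arbitrarily large even when these submodules agree \cite[Theorem~C]{MP}.

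We give an elementary proof of the following statement, which contains both results.

\begin{theoremalph}\label{thm:main}
Let $m\geq 0$ be an integer. There is a knot $K\subset S^3$ with slice discs $\Delta_1$ and $\Delta_2$ that have the following properties.
\begin{enumerate}
\item\label{it:dist} $d_2(\Delta_1,\Delta_2)=d_1(\Delta_1,\Delta_2)=m$.
\item\label{it:meta} The maximal metabelian quotients of $\pi_1(D^4\sm\Delta_1)$ and $\pi_1(D^4\sm\Delta_2)$ are isomorphic, compatibly with the maps from $\pi_1(S^3\sm K)$. In particular, for $\Lambda=\Z[t^{\pm1}]$ and for $\Lambda=\Q[t^{\pm1}]$, the submodule
\[\ker\big(H_1(S^3\sm K;\Lambda)\to H_1(D^4\sm\Delta_s;\Lambda)\big)\]
is the same for $s=1$ and $s=2$.
\item\label{it:surg} The two discs are obtained by surgery on the same genus $m$ Seifert surface for $K$, along the same link.
\end{enumerate}
\end{theoremalph}

To prove the lower bound we count relations. A tube imposes one relation on the group of a surface, and a local knot imposes none. We arrange that the group of $\Delta_1$ maps to
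\begin{equation}\label{eq:Gamma}
\Gamma=\big\langle\, u,\ a_i,\ b_{ij}\ \big|\ ua_iu^{-1}=a_i^2,\ \ a_ib_{ij}a_i^{-1}=b_{ij}^2\quad (1\le i\le m,\ 1\le j\le 2m)\big\rangle,
\end{equation}
and that each $b_{ij}$ comes from a loop in $S^3\sm K$ which dies in the complement of $\Delta_2$. It then suffices to show that fewer than $m$ elements of the commutator subgroup of $\Gamma$ cannot kill every $b_{ij}$. For this we let $\Gamma$ act on the affine plane over $\F_7$, and use twice that a homogeneous linear system with more unknowns than equations has a nonzero solution.

\smallskip

The proof in \cite{MP} extends a dihedral representation over a $5$-dimensional cobordism. It then follows kernels in twisted homology through satellites and connected sums, using degree one maps, Mayer--Vietoris sequences and spectral sequences. These steps disappear here, because we write a representation down on generators and test it on the new relators.

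Two ideas from that proof remain essential, and are due in this setting to Miller and Powell. One is the use of satellite discs of winding number zero. The other is to choose a dihedral representation by a dimension count after the tubes are given; such counts go back to work on the slice genus \cite{Gil,KL}. Moreover, our matrices are a reduction modulo~$7$ of theirs, and the translation part of an affine action is a twisted cocycle. So the underlying obstruction is closely related to theirs.

The relation imposed by a tube is classical \cite{Boy}. Counting normal generators is a known way to bound unknotting numbers; see \cite{MQ,Kan,JKRS}. Kernels on fundamental groups are used to distinguish discs modulo local knotting in \cite[Proposition~6.1]{MP} and \cite{MM}, and the groups of satellite discs are studied in \cite{GHKP,MM}. Iterated satellites of $9_{46}$ are familiar from \cite{CHL}, and the Baumslag--Solitar group of its discs from \cite{CP}.

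A different route to \eqref{it:dist} and \eqref{it:meta} comes from the work of Guth \cite{Guth}, extended in \cite{GHKP}. It uses knot Floer and bordered Floer homology, and gives the stronger conclusion that the discs are topologically isotopic.

\subsection*{Organization of the paper}
Section~\ref{sec:dist} recalls the definitions. Section~\ref{sec:rel} turns a bound on $d_2$ into a statement about normal generators, and Section~\ref{sec:alg} contains the linear algebra. Theorem~\ref{thm:main} is proved in Section~\ref{sec:discs}. Section~\ref{sec:more}, which that proof does not need, applies the same argument to $2$-knots and to the particular discs considered in \cite{MP}.

\subsection*{Conventions}
Everything is smooth and oriented. Surfaces in $D^4$ or $S^4$ are compact, connected and properly embedded, and isotopies of $D^4$ fix $S^3$ pointwise. For a knot or surface $L$, we write $\pi(L)$ for the fundamental group of its complement. Meridians are positively oriented. They are all conjugate, each normally generates $\pi(L)$, and the linking number $\lk\colon\pi(L)\to\Z$ is the abelianization.

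We write $G'=[G,G]$, so that $G/G''$ is the maximal metabelian quotient of $G$, and $\ncl{\,\cdot\,}$ denotes normal closure. The Alexander module of $L$, the first homology of its complement with $\Z[t^{\pm1}]$ coefficients, is $\A(L)=\pi(L)'/\pi(L)''$, with $t$ acting as conjugation by a meridian. The rational Alexander module is $\A(L)\otimes\Q$.

\section{Stabilization distances}\label{sec:dist}

Suppose that a copy of $D^2\times I$ in the interior of the ambient $4$-manifold meets a surface $F$ exactly in $D^2\times\partial I$. A \emph{$1$-handle stabilization} of $F$ replaces $D^2\times\partial I$ by $\partial D^2\times I$; the orientation is required to extend over the new surface. To \emph{add a local $2$-knot} is to take the connected sum of $F$ with a $2$-sphere in $S^4$.

\begin{defn}[\cite{MP}]
Let $F_1$ and $F_2$ be slice discs for the same knot, or $2$-knots. Then $d_1(F_1,F_2)$ is the least $h$ for which at most $h$ stabilizations of each produce isotopic surfaces. The distance $d_2(F_1,F_2)$ is defined in the same way, except that any number of local $2$-knots may also be added.
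\end{defn}

Let $\Sigma$ be a genus $g$ Seifert surface, with its interior pushed into $D^4$. Suppose that $g$ disjoint copies of $D^2\times I$ meet $\Sigma$ exactly in the annuli $\partial D^2\times I$, and that replacing these annuli by the discs $D^2\times\partial I$ gives a disc $D$. We say that $D$ is obtained by \emph{surgery on $\Sigma$} along the link formed by the cores of the annuli. Stabilizing $D$ along the same copies of $D^2\times I$ gives back $\Sigma$. Therefore
\begin{equation}\label{eq:upper}
d_2(D_1,D_2)\le d_1(D_1,D_2)\le g\quad\text{if $D_1$ and $D_2$ both arise by surgery on $\Sigma$.}
\end{equation}

\section{Relations corresponding to handle additions}\label{sec:rel}

\begin{lem}\label{lem:moves}
Let $F^+$ be obtained from a surface $F$ in $D^4$ or $S^4$ by at most $h$ stabilizations, together with any number of isotopies and additions of local $2$-knots, in any order. Then there are $r_1,\dots,r_h\in\pi(F)'$ and homomorphisms
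\[\pi(F)\longrightarrow\pi(F^+)\longrightarrow\pi(F)/\ncl{r_1,\dots,r_h}\]
whose composite is the quotient map. The first homomorphism commutes with the maps from $\pi(\partial F)$ when $F\subset D^4$, and it is onto if no $2$-knots are added.
\end{lem}

\begin{proof}
Consider first a single move. An isotopy induces an isomorphism. Each of the other moves takes place in a $4$-ball $B$, and replaces one or two standard discs $F\cap B$ by a surface $S\subset B$ with the same boundary $L$. The map $\pi_1(\partial B\sm L)\to\pi_1(B\sm F)$ is an isomorphism. So by van Kampen's theorem, deleting the interior of $B$ from the complement of $F$ does not change its group, and $\pi(F^+)$ is the pushout of
\[\pi(F)\longleftarrow\pi_1(\partial B\sm L)\longrightarrow\pi_1(B\sm S).\]
This gives the first homomorphism.

For a local $2$-knot, $\pi_1(\partial B\sm L)\cong\Z$ is generated by a meridian. Abelianizing $\pi_1(B\sm S)$ therefore gives a retraction $\pi(F^+)\to\pi(F)$.

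For a stabilization, take $B=D^3\times[-1,1]$ to be a regular neighbourhood of the handle, so that $S$ is an annulus dividing $D^3\times\{0\}$ into two regions. Then $B\sm S$ is homotopy equivalent to the suspension of $D^3\sm S$, so its group is $\Z$. The group $\pi_1(\partial B\sm L)$ is free on two meridians $x,y$, and both map to $1\in\Z$. Hence $\pi(F^+)=\pi(F)/\ncl{xy^{-1}}$, and $xy^{-1}\in\pi(F)'$.

For a sequence of moves, compose these maps. A new relator lies in a commutator subgroup, so its image in the quotient of $\pi(F)$ constructed so far lifts to an element of $\pi(F)'$. We take this lift as the next $r_k$, and set any unused $r_k$ equal to $1$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $\Delta_1,\Delta_2$ be slice discs for $K$ with $d_2(\Delta_1,\Delta_2)\le h$. Then there are $r_1,\dots,r_h\in\pi(\Delta_1)'$ such that every element of $\pi(K)$ which dies in $\pi(\Delta_2)$ also dies in $\pi(\Delta_1)/\ncl{r_1,\dots,r_h}$.
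\end{prop}

\begin{proof}
Let $F$ be a surface obtained from both discs as in the definition of $d_2$. Lemma~\ref{lem:moves}, applied to each disc, gives maps $\pi(\Delta_2)\to\pi(F)\to\pi(\Delta_1)/\ncl{r_1,\dots,r_h}$ that commute with the maps from $\pi(K)$.
\end{proof}

\section{Normal generators and affine representations}\label{sec:alg}

Let $\Gamma$ be the group \eqref{eq:Gamma}. Throughout this section we fix $h<m$ and $r_1,\dots,r_h\in\Gamma'$. The matrices
\[T=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad A=\begin{bmatrix}2&0\\0&4\end{bmatrix}\]
in $\GL_2(\F_7)$ satisfy $T^2=A^3=1$ and $TAT^{-1}=A^2=A^{-1}$. They generate a copy of the symmetric group $\mathfrak S_3$.

\begin{lem}\label{lem:linear}
There is a homomorphism $\lambda\colon\Gamma\to\langle T,A\rangle$ that kills all the $r_k$ and all the $b_{ij}$, such that $\lambda(u)=T$ and $\lambda(a_p)=A$ for some $p$.
\end{lem}

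\begin{proof}
For every $x\in\F_3^m$, the assignment $u\mapsto T$, $a_i\mapsto A^{x_i}$, $b_{ij}\mapsto1$ respects the relations of $\Gamma$. Write $r_k$ as a word in the generators; the exponent sum of $u$ is zero because $r_k\in\Gamma'$. Moving every $T$ to the right shows that $r_k$ maps to $A^{\ell_k(x)}$, where $\ell_k$ is a linear form. The $h$ equations $\ell_k(x)=0$ in $m>h$ unknowns have a nonzero solution. Rescale it so that some $x_p$ equals $1$.
\end{proof}

\begin{prop}\label{prop:survive}
Some $b_{ij}$ is nontrivial in $\Gamma/\ncl{r_1,\dots,r_h}$.
\end{prop}

\begin{proof}
Take $\lambda$ and $p$ from Lemma~\ref{lem:linear}. For $y\in\F_7^{2m}$, define an action $\rho_y$ of $\Gamma$ on $\F_7^2$ by affine maps as follows. Let $b_{pj}$ act as translation by $(y_j,0)$ for $1\le j\le 2m$, and let every other generator $g$ act as the linear map $\lambda(g)$. The relation $a_pb_{pj}a_p^{-1}=b_{pj}^2$ holds because $A(y_j,0)=(2y_j,0)$. The other relations hold because they hold for $\lambda$.

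For every $g\in\Gamma$ we have $\rho_y(g)(v)=\lambda(g)v+\tau_g(y)$ for some $\tau_g(y)\in\F_7^2$. The function $\tau_g$ is linear in $y$: this is true for the generators and their inverses, and $\tau_{g_1g_2}=\tau_{g_1}+\lambda(g_1)\tau_{g_2}$. Since $\lambda(r_k)=1$, the conditions $\rho_y(r_k)=1$ for $1\le k\le h$ amount to $2h$ homogeneous linear equations in $2m>2h$ unknowns. Let $y$ be a solution with some $y_j\neq0$. Then $\rho_y$ kills every $r_k$, but does not kill $b_{pj}$.
\end{proof}

\section{Pairs of slice discs with the same metabelian quotient}\label{sec:discs}

\subsection{The building block}

We use the following two discs; compare \cite[Example~5.4]{MP}.

\begin{exl}\label{exl:946}
Let $R$ be the pretzel knot $P(3,-3,3)$, which is $9_{46}$ up to mirroring. It bounds a genus one Seifert surface $\Sigma$ made of two discs joined by three bands, with $3$, $-3$ and $3$ half twists. The curve through the first two bands and the curve through the last two form a basis of $H_1(\Sigma)$. With suitable orientations the Seifert matrix $V$ satisfies
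\[V=\begin{bmatrix}0&1\\2&0\end{bmatrix},\qquad tV-V^T=\begin{bmatrix}0&t-2\\2t-1&0\end{bmatrix}.\]
The matrix $tV-V^T$ presents the Alexander module on the generators given by the linking dual basis of $H_1(S^3\sm\Sigma)$; for this and for the Seifert matrices of pretzel knots see \cite[Chapter~6]{Lic}. Here the dual basis consists of small unknotted loops around the two outer bands. Call them $\alpha$ and $\beta$, in the order for which
\[\A(R)=\big(\Z[t^{\pm1}]/(t-2)\big)\,\alpha\ \oplus\ \big(\Z[t^{\pm1}]/(2t-1)\big)\,\beta.\]

Cutting the band encircled by $\beta$ turns $\Sigma$ into an unknotted, untwisted annulus. Push $\Sigma$ into $D^4$ so that this cut appears as a saddle and the annulus lies in one level $3$-sphere further in. In that level the annulus is the side of a solid cylinder $D^2\times I$. Surgery on $\Sigma$ using this cylinder gives a slice disc $D_\beta$ with one saddle and two minima. The exterior of $D_\beta$ is built from a collar on the exterior of $R$ by attaching a $2$-handle along $\beta$, for the saddle, and then handles of index at least three \cite[Section~6.2]{GS}. The other outer band gives a disc $D_\alpha$ in the same way. Thus
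\[\pi(D_\beta)=\pi(R)/\ncl{\beta},\qquad \pi(D_\alpha)=\pi(R)/\ncl{\alpha}.\]

For any meridian $\mu$ we have $\pi(R)/\pi(R)''=\A(R)\rtimes\langle\mu\rangle$. Killing $\beta$ gives a homomorphism
\begin{equation}\label{eq:BS}
\pi(D_\beta)\longrightarrow\Z[\tfrac12]\rtimes\Z=\langle\,\mu,\alpha\mid\mu\alpha\mu^{-1}=\alpha^2\,\rangle
\end{equation}
which takes $\mu$ and $\alpha$ to the generators with the same names. This holds for any path joining $\alpha$ to the basepoint, since changing the path multiplies its class in $\A(R)$ by a power of $t$.
\end{exl}

\subsection{Sums of satellite discs}

The satellite discs below are those of \cite[Construction~7.1]{MP}.

\begin{cons}\label{cons:sat}
The input is a slice disc $D$, an unknot $\eta\subset S^3\sm\partial D$ having linking number zero with $\partial D$, two slice discs $E_1,E_2$ for a knot $J$, and an integer $N\geq1$.

Identify the $4$-ball containing $D$ with $D^2\times D^2$, so that $D^2\times S^1$ is a thin tubular neighbourhood of $\eta=\{0\}\times S^1$ in $S^3$. For $s=1,2$ let $e_s\colon D^2\times D^2\to D^4$ parametrize a tubular neighbourhood of $E_s=e_s(D^2\times\{0\})$, taking $\eta$ to a meridian $\nu$ of $E_s$. Both parametrizations induce the zero framing on $J$, so we may choose them to agree on $S^1\times D^2$. Then $e_1(D)$ and $e_2(D)$ are slice discs for the same knot. The boundary connected sums
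\[\Delta_s=\natural^N e_s(D),\qquad s=1,2,\]
are therefore slice discs for a single knot $K$. We choose basepoints and connecting paths in $S^3\sm K$, using the same ones for both values of $s$.

The complement of $e_s(D)$ is the union of the complement of $D$ and the exterior of $E_s$, glued along $D^2\times S^1$. A boundary connected sum amalgamates groups along a meridian. So by van Kampen's theorem, $\pi(\Delta_s)$ is the free product of $N$ copies of $\pi(D)$ and $N$ copies of $\pi(E_s)$, modulo the relations
\begin{equation}\label{eq:vk}
\mu_1=\dots=\mu_N,\qquad \eta_i=\nu_i\quad(1\le i\le N).
\end{equation}
Here $\mu$ is a meridian of $D$, and a subscript $i$ indicates the $i$th copy.
\end{cons}

\begin{lem}\label{lem:sat}
The discs of Construction~\ref{cons:sat} have property~\eqref{it:meta} of Theorem~\ref{thm:main}. If $D$ arises by surgery on a genus one Seifert surface $\Sigma$ disjoint from $\eta$, then $\Delta_1$ and $\Delta_2$ arise by surgery on the same genus $N$ Seifert surface, along the same link.
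\end{lem}

\begin{proof}
By \eqref{eq:vk}, abelianizing each copy of $\pi(E_s)$ gives a surjection $q_s\colon\pi(\Delta_s)\to\pi(\natural^ND)$, whose kernel is normally generated by the copies of $\pi(E_s)'$. The $i$th copy of $\pi(E_s)$ is normally generated by $\nu_i=\eta_i$, which has linking number zero with $\Delta_s$. So this copy maps into $\pi(\Delta_s)'$, and hence $\ker q_s\subseteq\pi(\Delta_s)''$. It follows that $q_s$ induces an isomorphism of maximal metabelian quotients.

The group $\pi(K)$ is generated by $N$ copies of $\pi_1((S^1\times D^2)\sm\partial D)$ and $N$ copies of $\pi(J)$. On the former, the composite $\pi(K)\to\pi(\Delta_s)\to\pi(\natural^ND)$ is induced by inclusion into the complement of $D$. On the $i$th copy of $\pi(J)$ it is $g\mapsto\eta_i^{\lk(g,J)}$. Neither description involves $s$, which proves the first assertion of~\eqref{it:meta}. The assertion about Alexander modules follows by restricting to commutator subgroups, and then tensoring with $\Q$.

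Finally, we may assume that $\Sigma\subset S^1\times D^2$, where $e_1=e_2$. The embedding $e_s$ carries the surgery producing $D$ to a surgery producing $e_s(D)$, and neither the Seifert surface $e_s(\Sigma)$ nor the surgery curve on it depends on $s$. Now take boundary connected sums.
\end{proof}

\subsection{Construction of the examples and proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m=0$ take the standard disc for the unknot twice. For $m\geq1$ apply Construction~\ref{cons:sat} with
\[D=D_\beta,\qquad \eta=\alpha,\qquad J=\#^{2m}R,\qquad E_1=\natural^{2m}D_\beta,\qquad E_2=\natural^{2m}D_\alpha,\qquad N=m.\]
Lemma~\ref{lem:sat} gives \eqref{it:meta} and \eqref{it:surg}, and then $d_2\le d_1\le m$ by inequality~\eqref{eq:upper}. It remains to prove that $d_2(\Delta_1,\Delta_2)\geq m$.

Let $\alpha_{ij}\subset S^3\sm K$ be the loop $\alpha$ in the $j$th summand of the $i$th copy of $J$. Since $\alpha$ dies in $\pi(D_\alpha)$, every $\alpha_{ij}$ dies in $\pi(\Delta_2)$.

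The group $\pi(E_1)$ is an amalgam of $2m$ copies of $\pi(D_\beta)$ along a meridian, which after conjugation we may take to be $\nu$. So by \eqref{eq:vk}, the group $\pi(\Delta_1)$ is a free product of copies of $\pi(D_\beta)$, with distinguished elements $(\mu_i,\alpha_i)$ and $(\mu_{ij},\alpha_{ij})$, modulo the relations
\[\mu_1=\dots=\mu_m,\qquad \mu_{ij}=\alpha_i\qquad(1\le i\le m,\ 1\le j\le 2m).\]
Applying \eqref{eq:BS} to each copy gives a homomorphism $\theta\colon\pi(\Delta_1)\to\Gamma$ with
\[(\mu_i,\alpha_i)\mapsto(u,a_i),\qquad(\mu_{ij},\alpha_{ij})\mapsto(a_i,b_{ij}).\]

Suppose that $d_2(\Delta_1,\Delta_2)=h<m$. By Proposition~\ref{prop:obstruction} there are $r_1,\dots,r_h\in\pi(\Delta_1)'$ whose normal closure contains every $\alpha_{ij}$. Then $\theta(r_1),\dots,\theta(r_h)$ lie in $\Gamma'$, and their normal closure contains every $b_{ij}$. This contradicts Proposition~\ref{prop:survive}.
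\end{proof}

\section{Further lower bounds by the same method}\label{sec:more}

\subsection{Pairs of 2-knots}

Lemma~\ref{lem:linear} already yields \cite[Theorem~A]{MP}, which was first proved by Miyazaki \cite{Miy}.

\begin{prop}
For each $m\geq0$ there are $2$-knots $S_1,S_2\subset S^4$ with $d_1(S_1,S_2)=m$.
\end{prop}

\begin{proof}
We may assume $m\geq1$. Put $D=\natural^mD_\beta$ and $E=\natural^mD_\alpha$, and let $S_1=D\cup-D$ and $S_2=D\cup-E$. By inequality~\eqref{eq:upper}, $d_1(S_1,S_2)\le d_1(D,E)\le m$. Van Kampen's theorem gives $\pi(S_1)=\pi(D)$. It also shows that $\pi(S_2)$ is the quotient of $\pi(\#^mR)$ by all the $\alpha_i$ and $\beta_i$. These generate $\A(\#^mR)$, so $\A(S_2)=0$.

Suppose that $d_1(S_1,S_2)=h<m$. Lemma~\ref{lem:moves} gives a surjection from $\pi(S_2)$ to a group $Q=\pi(D)/\ncl{r_1,\dots,r_h}$ with $r_k\in\pi(D)'$. By \eqref{eq:BS} there is a map $\pi(D)\to\Gamma$ with $\mu\mapsto u$ and $\alpha_i\mapsto a_i$. Lemma~\ref{lem:linear}, applied to the images of the $r_k$, shows that $Q$ surjects onto $\mathfrak S_3$. Then $\A(S_2)=0$ surjects onto $\mathfrak S_3'\cong\Z/3$, a contradiction.
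\end{proof}

\subsection{The discs of Miller and Powell}

In \cite[Section~7.3]{MP}, Construction~\ref{cons:sat} is applied to data of the following kind, where $\xi=e^{2\pi i/3}$.
\begin{itemize}
\item The disc $D$ is a ribbon disc for $6_1$, with $\A(D)/(t+1)\A(D)\cong\Z/3$ generated by $\eta$.
\item The knot $J_0$ has a ribbon disc $D_0$ with $\A(D_0)\otimes_{\Z[t^{\pm1}]}\Z[\xi]\neq0$, where $t$ acts as $\xi$.
\item $J=J_0\#-J_0$ and $E_1=D_0\natural-D_0$, while $E_2$ is the spun disc, namely the product of a knotted arc for $J_0$ with an interval.
\end{itemize}
Miller and Powell prove that $d_2(\Delta_1,\Delta_2)\geq g$ when $N=4g$. Lemma~\ref{lem:sat} and the next proposition recover this explicit form of their theorem, with a better constant.

\begin{prop}
For these data, $d_2(\Delta_1,\Delta_2)\geq N/3$.
\end{prop}

\begin{proof}
The nonzero finitely generated module $\A(D_0)\otimes_{\Z[t^{\pm1}]}\Z[\xi]$ surjects onto a residue field $\F$ of $\Z[\xi]$. Let $\omega\in\F$ be the image of $\xi$, and let $1\in\Z$ act on $\F$ by $\omega$. We obtain a map $\pi(D_0)\to\F\rtimes\Z$ with $\nu\mapsto(0,1)$. Since $D_0$ is ribbon, $\pi(J_0)\to\pi(D_0)$ is onto, so some $g\in\pi(J_0)'$ maps to $(1,0)$. Abelianizing the group of $-D_0$ extends our map to $\psi\colon\pi(E_1)\to\F\rtimes\Z$. Let $\bar g$ be the mirror copy of $g$ in the summand $-J_0$, and put $c=g\bar g^{-1}\in\pi(J)$. Then $\psi(c)=(1,0)$, while $c$ dies in $\pi(E_2)$ by the product structure.

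Let $h=d_2(\Delta_1,\Delta_2)$. Proposition~\ref{prop:obstruction} gives $r_1,\dots,r_h\in\pi(\Delta_1)'$ whose normal closure contains every copy $c_i$ of $c$. We repeat Section~\ref{sec:alg} over $\F$, with $A=\operatorname{diag}(\omega,\omega^{-1})$.

By the first hypothesis $\pi(D)$ maps to $\mathfrak S_3$, taking $\mu$ to a transposition and $\eta$ to a $3$-cycle. Given $x\in\F_3^N$, map the $i$th copy of $\pi(D)$ to $\GL_2(\F)$ through $\mathfrak S_3$, by $\mu_i\mapsto T$ and $\eta_i\mapsto A^{x_i}$. Map the $i$th copy of $\pi(E_1)$ through its abelianization, by $\nu_i\mapsto A^{x_i}$. By \eqref{eq:vk} this defines a representation of $\pi(\Delta_1)$. As in Lemma~\ref{lem:linear}, it sends $r_k$ to $A^{\ell_k(x)}$ with $\ell_k$ linear. The system $\ell_1=\dots=\ell_h=0$ has at least $N-h$ free variables. Fix the solution in which they all equal $1$.

For each $i$ with $x_i=1$ choose $y_i\in\F$. Let the $i$th copy of $\pi(E_1)$ now act on $\F^2$ through $\psi$, with $(z,n)$ acting by $v\mapsto A^nv+(y_iz,0)$. The element $\nu_i$ still acts as $A$, so we have an affine action of $\pi(\Delta_1)$ with the same linear part as before, in which $c_i$ is translation by $(y_i,0)$. As in Proposition~\ref{prop:survive}, killing the $r_k$ imposes $2h$ homogeneous linear equations on the $y_i$. Every solution also kills the $c_i$, and so is zero. Hence $N-h\le2h$.
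\end{proof}

\end{document}
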